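\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}\newcommand{\pr}{\mathbb P}
\newcommand{\TP}{\mathbb T}\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\trdeg}{trdeg}\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Higher secant varieties of monomial curves and sparse toric varieties}
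\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the degree of the $k$-th secant variety of a monomial curve, for every $k$. It is an explicit polynomial in the exponents. It holds under an arithmetic regularity condition, which we prove for a positive proportion of all monomial curves. Its leading term, a sum over noncrossing matchings, is an upper bound for every monomial curve and is asymptotically exact for almost all of them. For a toric variety $X$ of any dimension, we determine the tropicalization, degree and Chow polytope of the $k$-th secant cycle up to an error $O((\deg X)^k/\rho)$, where $\rho$ is the least degree of an equation of $X$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we use tropical geometry to compute degrees of higher secant varieties. For a projective variety $X$, let $\sigma_k(X)$ be the closure of the union of the linear spaces spanned by $k$ points of $X$. Our main example is the monomial curve $C_A\subset\pr^n$ parameterized by $(t^{a_0}:\dots:t^{a_n})$, where $A=(0=a_0<a_1<\dots<a_n)$ is a sequence of coprime integers.

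Ranestad \cite{Ran} found the degree of $\sigma_2(C_A)$, and Cueto and Lin \cite{CL} found its tropicalization. For $k\geq3$, the classical formulas \cite[Ch.~VIII]{ACGH} do not account for the cusps of $C_A$, and we know of no earlier general formula. We construct a polynomial $P_k(A)$ of degree $k$, the \emph{secant polynomial} (Definition~\ref{def:P}). Its leading form is
\begin{equation}\label{eq:hook}
L_k(A)=\sum_{\mathcal M}\ \prod_{\{i<j\}\in\mathcal M}\frac{2(a_j-a_i)}{j-i+1},
\end{equation}
where $\mathcal M$ ranges over the noncrossing matchings with $k$ arcs on $\{0,\dots,n\}$ that have no unmatched point under an arc.

A \emph{recurrence of order $m$} is a function $f\colon\ZZ\to\CC$ with $q(S)f=0$, where $S$ is the shift and $q$ is a polynomial of degree $m$ with $q(0)\neq0$. We call an increasing sequence of integers \emph{$k$-regular} if, for each $m\leq k$, no nonzero recurrence of order $m$ vanishes at $2m-1$ of its consecutive terms.

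\begin{theorem}\label{thm:main}
Fix $k\geq2$ and $n\geq2k$.
\begin{enumerate}
\item If $A$ is $k$-regular, then $\deg\sigma_k(C_A)=P_k(A)$.
\item A positive proportion of the sequences $A$ with $a_n\leq H$ are $k$-regular, as $H\to\infty$.
\item For every $A$, if $\rho$ is the least degree of a hypersurface containing $C_A$, then
\[
0\leq L_k(A)-\deg\sigma_k(C_A)\leq c(k,n)\,a_n^k/\rho.
\]
\end{enumerate}
For $n=2k-1$, the same statements hold for the number of $k$-secant $(k-1)$-planes through a general point.
\end{theorem}

The last number counts the solutions, up to permutation, of Prony's system with gaps: $\sum_{i=1}^kc_it_i^{a}=y_a$ for $a\in A$.

For toric varieties of higher dimension, Cox and Sidman \cite{CS} computed $\deg\sigma_2$ in the smooth case. Develin \cite{Dev} and Draisma \cite{Dra} studied a fan contained in the tropicalization of $\sigma_k$, and Sturmfels and Sullivant \cite{SS} obtained lower bounds for its degree from triangulations. Our second theorem treats every $k$ and every dimension, and it has content when $X$ has no equations of low degree.

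Let $X\subset\pr^{N-1}$ be the toric variety of an $e\times N$ integer matrix whose columns generate $\ZZ^e$ and whose row space $L$ contains $\mathbf 1$. Let $\mu$ be the number of ways to write a general point of the cone over $\sigma_k(X)$ as an unordered sum of $k$ points of the cone over $X$. We put $\mu=0$ if there are infinitely many. Let $\mathcal B\subset\RR^{k\times N}\times\RR^N$ be the tropical linear space of all $(u,v)$ such that $\min(u_{1a},\dots,u_{ka},v_a)$ is attained at least twice for each $a$. Intersect $\mathcal B$ stably with $L^k\times\RR^N$, push forward to $\RR^N$, and divide the weights by $k!$. We call the resulting weighted fan $\cG_k$.

\begin{theorem}\label{thm:toric}
Let $k,e\geq2$ and $N\geq ke$, let $\rho$ be the least degree of a hypersurface containing $X$, and put $E=c(k,N)(\deg X)^k/\rho$ for a suitable constant $c(k,N)$.
\begin{enumerate}
\item The fans $\mu\cdot\cT\sigma_k(X)$ and $\cG_k$ meet a generic translate of any coordinate subspace of codimension $ke$ in zero-cycles whose difference has $\ell^1$-norm at most $E$.
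\item We have $0\leq\deg\cG_k-\mu\deg\sigma_k(X)\leq E$, and the two Chow polytopes are at Hausdorff distance at most $E$.
\item If $N>ke$, any $e$ columns are independent, and $\rho>c(k,N)$, then $\mu=1$.
\end{enumerate}
\end{theorem}

We define the secant polynomial in Section~\ref{sec:poly}. In Section~\ref{sec:degree} we prove Theorem~\ref{thm:main}(i), by orthant shooting \cite{DFS} from a concave weight and a Chern class computation on symmetric products.

The main obstacle for $k\geq3$ is that the degeneracy loci of generalized Vandermonde matrices are poorly understood; see Fr\"oberg and Shapiro \cite{FS} and Esterov, Statnik and Voorhaar \cite{ESV} for results and conjectures. In Section~\ref{sec:arith} we show that, for almost all exponents, the degeneracies relevant to us come from roots of unity, and we remove these by a sieve. Here we combine point counting with functional transcendence, an idea of Pila and Zannier \cite{PZ}.

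In Section~\ref{sec:impl} we show that tropical implicitization for generic coefficients \cite{ST,STY} remains nearly correct for \emph{arbitrary} coefficients when the exponents satisfy no short relation. Dill and Gallinaro \cite{DG} proved a related qualitative statement, on the existence of intersection points with translates of subtori. The applications to secant varieties are in Section~\ref{sec:toric}.

\section{The secant polynomial}\label{sec:poly}

Let $A$ be any finite increasing sequence of integers. A \emph{run} of $A$ is a set of consecutive terms. The \emph{interior} $J^\circ$ of a run $J$ is obtained by deleting its two ends. We write $\Cat_j=\frac1{j+1}\binom{2j}j$.

\begin{definition}\label{def:P}
Put $P_0(A)=1$. For $k\geq1$, put
\[
P_k(A)=\sum_{\{J_1,\dots,J_r\}}\omega(J_1)\cdots\omega(J_r),
\]
summed over all sets of disjoint nonempty runs of even length, with total length $2k$. The weight of a run $J=(b_0<\dots<b_{2m-1})$ is
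\[
\omega(J)=\frac{b_{2m-1}-b_0}{m}\sum_{j=0}^{m-1}(-1)^j\Cat_j\,P_{m-1-j}(J^\circ).
\]
\end{definition}

The terms of top degree come from $j=0$. Drawing an arc between the ends of each run and iterating gives \eqref{eq:hook}.

\begin{example}
In terms of the gaps $g_i=b_i-b_{i-1}$, the weights for $m=1,2,3$ are
\[
g_1,\qquad \frac{(g_1+g_2+g_3)(g_2-1)}2,\qquad
\frac{g_1+\dots+g_5}3\Big(g_2g_4+\frac{(g_2+g_3+g_4)(g_3-3)}2+2\Big).
\]
A nonzero recurrence of order $m$ cannot vanish at $m$ consecutive integers, so any union of two intervals is $k$-regular for all $k$. We find $P_3(0,2,3,\dots,7)=7$, as for an elliptic normal curve in $\pr^6$. We also find $P_3(0,1,2,d-2,d-1,d)=\binom{d-2}3$, as for a general rational curve of degree $d$ in $\pr^5$.
\end{example}

\begin{example}
A sequence is $2$-regular exactly when adjacent gaps are coprime. This fails for the running example $(0,30,45,55,78)$ of \cite{CL}, whose secant degree is $1820$, while $P_2=1936$. So Theorem~\ref{thm:main}(i) needs a hypothesis. For $k\geq3$, regularity can also fail for reasons unrelated to divisibility. Berstel's recurrence $0,0,1,2,0,-4,0,\dots$, with $q=t^3-2t^2+4t-4$, vanishes on the $2$-regular sequence $(0,1,4,6,13,52)$.
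\end{example}

\section{The secant polynomial is a degree}\label{sec:degree}

We first recall two facts from tropical geometry. We write $\TP=\CC^*$ and use $\star$ for the coordinatewise product. Let $\KK$ be the field of Puiseux series in $\varepsilon$, with valuation ring $R$.

Let $\phi\colon Y\to\CC^N$ be a morphism from an irreducible variety of dimension $h$, with no coordinate identically zero. Let $\cT\phi$ be the tropicalization of the cycle $\phi_*[Y]$. For $B\subset\{1,\dots,N\}$ of size $h$ and generic $w\in\QQ^N$, the \emph{slice} $\cT_{B,w}\phi$ is the zero-cycle cut on $\cT\phi$ by $\{v:v_b=w_b\text{ for }b\in B\}$.

\begin{itemize}
\item[(T1)] For generic $c\in\TP^B$, the solutions $y\in Y(\KK)$ of $\phi_b(y)=c_b\varepsilon^{w_b}$ ($b\in B$) are simple, and the slice is the sum of the points $\val\phi(y)$ \cite{OP,ST}.
\item[(T2)] Suppose that the image of $\phi$ is a cone. Let $m_B$ be the mass of the slice in the orthant $\{v_a>w_a\text{ for }a\notin B\}$. Then $\phi_*[Y]$ has degree $\sum_Bm_B$, and the vertex of its Chow polytope selected by $w$ is $\sum_Bm_B\sum_{a\notin B}e_a$ \cite[Theorem~2.2]{DFS}.
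\end{itemize}

Let $\cQ_k$ be the affine variety of monic polynomials $q$ of degree $k$ with $q(0)\neq0$. The pairs $(q,f)$ with $q(S)f=0$ form a vector bundle $\cR_k$ of rank $k$ over $\cQ_k$, and each $f(a)$ is a regular function on it. Let $D_k(A)$ be the number of points of $\cR_k$ at which $f|_A$ satisfies $2k$ general affine equations.

A general point of $\cR_k$ is an unordered sum $\sum_ic_it_i^a$. For a nondegenerate curve in $\pr^n$ with $n\geq2k$, a general point of $\sigma_k$ has a unique such decomposition \cite{CC1,CC2}. Hence $D_k(A)$ is the number considered in Theorem~\ref{thm:main}, and part (i) follows from the next statement.

\begin{theorem}\label{thm:exact}
If $A$ is $k$-regular, then $D_k(A)=P_k(A)$.
\end{theorem}

We begin by tropicalizing one recurrence. Given $(q,f)\in\cR_k(\KK)$ with $f\neq0$, factor $q=\prod_vq_v$, where $q_v$ collects the $k_v$ roots of valuation $v$. Then $f=\sum_vf_v$ with $q_v(S)f_v=0$. The sequence $\varepsilon^{-va}f_v(a)$ is annihilated by a monic polynomial over $R$ with unit constant term, so its valuation attains a minimum. Thus, if $f_v\neq0$,
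\[
f_v(a)=\varepsilon^{\ell_v(a)}\big(\bar f_v(a)+\text{terms of positive valuation}\big),
\]
where $\ell_v$ is an affine function of slope $v$ and $\bar f_v$ is a nonzero complex recurrence of order $k_v$. Put $\ell=\min_v\ell_v$, so that $\val f\geq\ell$.

\begin{lemma}\label{lem:slack}
Let $A$ be $k$-regular, and let $J$ be a run on which $\val f>\ell$.
\begin{enumerate}
\item If $\ell_v$ alone attains the minimum at every point of $J$, then $|J|\leq2k_v-2$.
\item In all cases $|J|\leq2k-2$. Equality forces all roots of $q$ to have the same valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\bar f_v$ vanishes on $J$. For (ii), suppose that $r$ of the $f_v$ are nonzero. Then $\ell$ has at most $r-1$ break points. By (i), $|J|\leq r-1+\sum_{f_v\neq0}(2k_v-2)\leq2k-r-1$. If $|J|=2k-2$, then $r=1$ and $k_v=k$.
\end{proof}

Next we count the recurrences that have the root $1$ and as many consecutive zeros as regularity allows. This is the source of the Catalan numbers.

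\begin{proposition}\label{prop:catalan}
Let $B$ be an $(s+1)$-regular sequence with $2s$ terms. The scheme
\[
Z_B=\{(q,g):q\in\cQ_s,\ q(S)g=\mathbf 1,\ g|_B=0\}
\]
is finite, of length $\sum_{j=0}^s(-1)^j\Cat_jD_{s-j}(B)$.
\end{proposition}

\begin{proof}
The case $s=0$ is trivial. Let $s\geq1$ and $0\leq l\leq s$. By regularity, the restriction $\ker q(S)\to\CC^B$ is injective for every $q\in\cQ_l$. This gives a morphism $\cQ_l\to\mathrm{Gr}(l,\CC^B)$. View $\cQ_l$ inside the projective space $\pr^l$ of polynomials of degree at most $l$, and let $X_l$ be the normalized closure of the graph in $\pr^l\times\mathrm{Gr}(l,\CC^B)$. Let $Q_l$ be the tautological quotient bundle on $X_l$, and let $x$ be the class of the bundle $\mathcal O(1)$ pulled back from $\pr^l$.

The vector $\mathbf 1\in\CC^B$ gives a section of $Q_l$, and $q(1)$ is a section of $\mathcal O(1)$. Their ratio $u_l$ is a rational section of $Q_l(-1)$. Over $\cQ_l$ it is the class of $g|_B$, for any $g$ with $q(S)g=\mathbf 1$.

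\emph{Claim: $u_l$ is regular. It has no zeros if $l<s$, and its zero scheme is $Z_B$ if $l=s$.}

Since $X_l$ is normal, we can detect poles and zeros on $R$-points whose generic point lies in $\cQ_l$. Given one, scale its polynomial $q$ to have coefficients in $R$ and nonzero reduction. The pullback of $Q_l$ is the image of $R^B$ in $\KK^B/(\ker q(S))|_B$. So $u_l$ is regular along the $R$-point if some solution of $q(S)g=\mathbf 1$ is integral on $B$. It vanishes at the closed point exactly when some solution has positive valuation on $B$.

On a long interval containing $B$, the equations $q(S)g=\mathbf 1$ stay linearly independent after reduction. They therefore have an integral solution, which extends to $\ZZ$ over $\KK$. This proves regularity.

Now suppose that a solution $g$ has positive valuation on $B$. It is annihilated by $(S-1)q(S)$, and we decompose it as above. Then $q(S)g_0=\mathbf 1$, so the constant function $\ell_0$ is at most $0$. Hence $\val g>\ell$ on $B$. Lemma~\ref{lem:slack}(ii) gives $l=s$ and shows that all roots of $q$ have valuation $0$. Thus the closed point lies in $\cQ_s$. Over $\cQ_s$ the zero scheme is $Z_B$, and the claim follows.

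The scheme $Z_B$ is projective and affine, hence finite. Put $d(i,j)=\int_{X_{i+j}}c_i(Q_{i+j})\,x^j$ for $i+j\leq s$. Since $c(Q_i)$ is the Segre class of the tautological subbundle, $d(i,0)=D_i(B)$. Since $Q_s$ has rank $s$ and $\cQ_s$ is smooth,
\begin{equation}\label{eq:length}
\operatorname{length}Z_B=\int_{X_s}c_s(Q_s(-1))=\sum_{p\geq0}(-1)^pd(s-p,p).
\end{equation}

Let $l=i+j<s$. For general $\tau\in\TP$, the divisor $\{q(\tau)=0\}$ on $X_{l+1}$ has no component outside $\cQ_{l+1}$. Rescaling the roots acts on $X_{l+1}$, so this also holds for $\tau=1$. This divisor is therefore reduced and irreducible, and $q\mapsto(t-1)q$ identifies it birationally with $X_l$. By the claim, the resulting map $X_l\to\pr^{l+1}\times\mathrm{Gr}(l+1,\CC^B)$ is a morphism, and it pulls the quotient bundle back to $Q_l/\mathcal O(1)$. The Chern class of this bundle is $c(Q_l)/(1+x)$. Hence
\begin{equation}\label{eq:rec}
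d(i,j+1)=\sum_{p\geq0}(-1)^pd(i-p,j+p).
\end{equation}

Put $F(z)=\sum_iD_i(B)z^i$ and $C(z)=\sum_j(-1)^j\Cat_jz^j$, so that $C=\sum_{p\geq0}(-zC)^p$. By induction on $i+j$, equation \eqref{eq:rec} gives $d(i,j)=[z^i]FC^j$. Then \eqref{eq:length} equals $[z^s]FC$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $J=(b_0<\dots<b_{2m-1})$ be $m$-regular, and let $c,c'\in\TP$. The subscheme $E_J\subset\cR_m$ given by $f|_{J^\circ}=0$, $f(b_0)=c$ and $f(b_{2m-1})=c'$ is finite, of length $\frac1m(b_{2m-1}-b_0)\operatorname{length}Z_{J^\circ}$.
\end{lemma}

\begin{proof}
Choosing a root $\tau$ of $q$ defines a finite flat cover $E'_J\to E_J$ of degree $m$. On it, write $q(\tau t)=\tau^m(t-1)q'(t)$. Then $q'(S)$ sends $\tau^{-a}f(a)$ to a constant $\gamma$, which is nonzero by regularity. So $f(a)=\gamma\tau^ag(a)$ with $(q',g)\in Z_{J^\circ}$. Again by regularity, $g(b_0)$ and $g(b_{2m-1})$ are units on $Z_{J^\circ}$. The two remaining equations prescribe $\gamma\tau^{b_0}$ and $\gamma\tau^{b_{2m-1}}$. Hence $E'_J\to Z_{J^\circ}$ is finite and flat of degree $b_{2m-1}-b_0$.
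\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
Choose a generic strictly concave function $w\colon A\to\QQ$ and a generic $c\in\TP^A$. By (T1) and (T2), $D_k(A)$ counts the subsets $B\subset A$ of size $2k$ together with a point $(q,f)\in\cR_k(\KK)$ such that
\begin{equation}\label{eq:shoot}
f(b)=c_b\varepsilon^{w_b}\quad(b\in B),\qquad\val f(a)>w_a\quad(a\in A\smallsetminus B).
\end{equation}

Given a solution, let $J_v=\{a\in A:\ell(a)=\ell_v(a)\leq w_a\}$. It is a run, by concavity. On $J_v^\circ$ the function $\ell_v$ alone attains the minimum, and $\ell_v<w\leq\val f$. So $|J_v|\leq2k_v$ by Lemma~\ref{lem:slack}(i). The runs $J_v$ cover $B$, and $|B|=\sum2k_v$. Therefore they partition $B$, and $|J_v|=2k_v$ for all $v$. Since they are disjoint, $\ell_v$ alone attains the minimum on all of $J_v$. Applying Lemma~\ref{lem:slack}(i) again, we get $\ell_v=w$ at both ends of $J_v$. Thus $\ell_v$ is the chord of $w$ over $J_v$.

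Conversely, take disjoint runs $J_1,\dots,J_r$ of lengths $2k_1,\dots,2k_r$, with $\sum k_i=k$. Their chords $\ell_i$ have distinct slopes. They satisfy $\ell_i<w$ on $J_i^\circ$ and $\ell_i>w$ outside $J_i$. The solutions of \eqref{eq:shoot} with these runs correspond to the points $(q_i,g_i)_i\in\prod_i\cR_{k_i}(R)$ for which $f(a)=\sum_i\varepsilon^{\ell_i(a)}g_i(a)$ satisfies the $2k$ equations. The inequalities then hold automatically.

Divide the equation for $b\in J_i$ by $\varepsilon^{\ell_i(b)}$. The reduced system defines $\prod_iE_{J_i}$, a finite complete intersection in a smooth variety. By conservation of number, there are $\prod_i\operatorname{length}E_{J_i}$ solutions over $R$, and they are simple by (T1). Finally, $\operatorname{length}E_{J_i}=\omega(J_i)$ by Lemma~\ref{lem:block}, Proposition~\ref{prop:catalan} and induction on $k$.
\end{proof}

\section{Arithmetic of monomial curves}\label{sec:arith}

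In this section we prove Theorem~\ref{thm:main}(ii). Regularity is invariant under translation, so we count sequences with $1\leq a_0<\dots<a_n\leq H$.

We start with a variant of Chebotarev's theorem on Fourier minors. For a finite set $P$ of primes, a \emph{$P$-root of unity} is one whose order has all its prime factors in $P$.

\begin{lemma}\label{lem:cheb}
Given $P$ and $m$, there is an integer $M$, with all prime factors in $P$, with the following property. If $\zeta_1,\dots,\zeta_m$ are distinct $P$-roots of unity and $b_{j+1}-b_j\equiv1\pmod M$ for $1\leq j<m$, then $\det(\zeta_i^{b_j})\neq0$.
\end{lemma}

\begin{proof}
We use induction on $m$. If the lemma fails, there is a sequence of counterexamples with $\zeta_1=1$ and $b_j\to j$ in $\ZZ_p$ for all $p\in P$. The orders of the $\zeta_i$ are unbounded, since otherwise we would eventually have an ordinary Vandermonde determinant. So we may assume that, for one $p\in P$, the $p$-parts of the $\zeta_i$ generate a group of order $p^\nu$ with $\nu\to\infty$. Write these parts as $\xi^{\theta_i}$, where $\xi$ is a generator and $\theta_1=0$. Some $\theta_i$ is prime to $p$. Along a subsequence, $\theta$ converges to a nonconstant vector in $\ZZ_p^m$.

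Split the expansion $\sum_\pi\operatorname{sgn}(\pi)\prod_i\zeta_i^{b_{\pi(i)}}=0$ into minimal vanishing subsums. We may assume that the splitting is constant along the sequence. By Mann's theorem \cite{Mann}, the ratio of two terms in the same subsum has order bounded in terms of $m$. So the limit vector satisfies $\sum_i\theta_i\pi(i)=\sum_i\theta_i\pi'(i)$ whenever $\pi$ and $\pi'$ lie in the same subsum. These equations are rational, so they have a nonconstant solution $\theta\in\QQ^m$.

The permutations that maximize $\sum_i\theta_i\pi(i)$ form a union of subsums, so their terms add up to zero. By the rearrangement inequality, this sum is, up to sign, a product of smaller determinants. Each has a level set of $\theta$ as its rows and consecutive indices $j$ as its columns. This contradicts the induction hypothesis.
\end{proof}

We now sort the failures of regularity into finitely many types. Let $m\leq k$, and let $B\subset\{0,\dots,n\}$ be contained in a set of $2m-1$ consecutive indices. Call a matrix $y\in\TP^{m\times B}$ of rank $r$ \emph{critical} if $|B|=2r+1$ and $|Z|\leq2\rank y_Z$ for every proper subset $Z$ of its columns.

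Let $K(y)\subset\CC^m$ be the space of relations among the rows $y_i$, and put $\Theta(y)=\{\theta:\theta\star K(y)\subset K(y)\}$. This is a unital subalgebra of $\CC^m$, so it consists of the vectors that are constant on the blocks of a partition $I_1,\dots,I_p$. The space $K(y)$ splits along the blocks. Hence the ranks $r_1,\dots,r_p$ of the row blocks add up to $r$.

A \emph{type} consists of $m$, $B$, such a partition with its ranks, and a vector $j\in\{0,\dots,m-1\}^m$. Given a type, let $\Theta$ be the algebra of its partition, let $\Gamma=\Theta\otimes\CC^B\subset\CC^{m\times B}$, and put
\[
W=\{y\in\TP^{m\times B}:\text{the rows in $I_l$ have rank at most $r_l$, for each $l$}\}.
\]
This variety is invariant under the torus $\exp\Gamma$. The critical matrices in $W$ with $\Theta(y)=\Theta$ form an open subset $W^\circ$. We say that $A$ \emph{has this type} if
\begin{equation}\label{eq:type}
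(a_b^{j_i}t_i^{a_b})_{i,b}\in W^\circ\quad\text{for some $t\in\TP^m$ with the pairs $(j_i,t_i)$ distinct.}
\end{equation}

If $A$ is not $k$-regular, then it has some type. Indeed, the sequences $a^{j_i}t_i^a$ in the standard basis of some $\ker q(S)$ have rank less than $m$ on a run of length $2m-1$. A minimal set $B$ of columns whose size exceeds twice its rank gives a critical matrix.

For $\xi\in\CC^{m\times B}$ and $c\in K(y)$, put $\xi_c=(\sum_ic_iy_{ib}\xi_{ib})_b$. Let $U$ be the row space of $y$. In logarithmic coordinates, the tangent space at $y$ to the matrices of rank at most $r$ is
\[
T_y=\{\xi:\xi_c\in U\text{ for all }c\in K(y)\}.
\]

\begin{lemma}\label{lem:rigid}
Let $y\in W^\circ$.
\begin{enumerate}
\item For $\beta\in\CC^B$ outside a subvariety of codimension at least two, $\theta\otimes\beta\in T_y$ implies $\theta\in\Theta$.
\item If $\xi\in T_y+\CC^m\otimes\beta$ for a Zariski dense set of $\beta$, then $\xi\in T_y$.
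\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $U\oplus U\to\CC^B$ given by $(u,u')\mapsto u+\beta\star u'$. Suppose that it kills $(u,u')\neq0$. Then $u'\neq0$, and $u$ vanishes on the zero set $Z\subsetneq B$ of $u'$. So both vectors lie in a subspace of dimension $r-\rank y_Z$. The vector $\beta$ is determined by $\beta|_Z$ and the projective point $[u:u']$. It thus varies in a set of dimension at most
\[
|Z|+2(r-\rank y_Z)-1\leq2r-1=|B|-2.
\]
Hence the map is injective for all $\beta$ in an open set $O$ whose complement has codimension at least two.

For (i), let $\beta\in O$ and $c\in K(y)$. We have $(\theta\otimes\beta)_c=\beta\star u'$ with $u'=\sum_ic_i\theta_iy_i\in U$. If $\beta\star u'\in U$, then $u'=0$, that is, $\theta\star c\in K(y)$.

For (ii), the condition $\xi_c\in U+\beta\star U$ is closed on $O$, so it holds on all of $O$. Write $\xi_c=u(\beta)+\beta\star u'(\beta)$. The function $u'$ is regular on $O$, hence polynomial. It is also homogeneous of degree $-1$. So $u'=0$ and $\xi_c\in U$.
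\end{proof}

\begin{proposition}\label{prop:torsion}
Fix a type. For all but $O(H^{n+1/2})$ sequences $A$ of this type, we have $j\in\Theta$, and $t$ in \eqref{eq:type} can be chosen so that $(t_i^{a_b})$ lies in a torsion coset that is contained in $W$ and meets $W^\circ$.
\end{proposition}

The proof uses two known theorems. Definability refers to the o-minimal structure $\RR_{\mathrm{an,exp}}$, which has analytic cell decomposition \cite{vdDM}.

\begin{itemize}
\item[(PW)] The integer points of height at most $H$ in a definable set $Z$ lie in the closures of $O(H^{1/2})$ connected analytic manifolds $\Sigma\subset Z$. These come from finitely many definable families, and each lies in a real algebraic set of its own dimension. This is the block form \cite[Theorem~3.6]{Pila} of the Pila--Wilkie theorem, after cutting each block into analytic cells and keeping those of top dimension.
\item[(Ax)] If analytic functions $z_1,\dots,z_d$ on a connected manifold are $\QQ$-linearly independent modulo constants, then $\trdeg_\CC\CC(z,e^z)$ is at least $d$ plus the rank of their Jacobian \cite[Theorem~3]{Ax}.
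\end{itemize}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:torsion}}]
For $(\alpha,\kappa)\in\RR_{>0}^B\times\RR^{m\times B}$ and $\theta\in\CC^m$, put
\[
z=\theta\otimes\alpha-2\pi\ii\kappa,\qquad y=(\alpha_b^{j_i}e^{z_{ib}})_{i,b}.
\]
Let $Z$ be the set of $(\alpha,\kappa)$ for which there is a $\theta$ such that all $\theta_i$ and $z_{ib}$ have imaginary part in $[0,2\pi)$, the pairs $(j_i,\theta_i)$ are distinct, and $y\in W^\circ$. This set is definable. A sequence of our type gives an integer point of $Z$ of height at most $H$, with $\alpha=(a_b)_{b\in B}$. Conversely, at such a point any admissible $\theta$ gives a solution $t=e^\theta$ of \eqref{eq:type}.

Choose $\theta$ as a definable function on $Z$. Cut $Z$ into finitely many analytic cells on which $\theta$ is analytic, and apply (PW) to each cell. It suffices to show that the closure of each $\Sigma$ in its cell contributes $O(H^{|B|-1})$ exceptional vectors $\alpha$, uniformly in $\Sigma$. If the $\alpha_b$ are algebraically dependent on $\Sigma$, then they range in a uniformly definable set of dimension less than $|B|$, and the bound follows by cell decomposition. So we assume that they are independent.

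\emph{Step 1: a dimension estimate.} For a subspace $V\supset\Gamma$ of $\CC^{m\times B}$, let $s(V)$ be the dimension of $\{\theta:\theta\otimes\beta\in V\}/\Theta$ for general $\beta$. Let $V\supset\Gamma$ be the smallest subspace defined over $\QQ$ such that $z(\Sigma)$ lies in a translate $\gamma+V$. Put $d=\dim V/\Gamma$. Choose $d$ integer linear forms that vanish on $\Gamma$ and give coordinates on $V/\Gamma$, and let $z'$ be their values at $z$. By minimality, these functions are $\QQ$-linearly independent modulo constants.

The field $F=\CC(\alpha,\kappa)$ of functions on $\Sigma$ has transcendence degree $\dim\Sigma$. Adjoining $\alpha,\kappa$ to $z',e^{z'}$ raises the Jacobian rank to $\dim\Sigma$, and it raises the transcendence degree by at least as much. So (Ax) gives $\trdeg_FF(z',e^{z'})\geq d$.

The relation $\theta\otimes\alpha\in\gamma+2\pi\ii\kappa+V$ confines $\theta$ modulo $\Theta$ to an affine space over $F$ of dimension $s(V)$. Moreover $z'$ is an $F$-affine function of $\theta$ modulo $\Theta$. Hence $\trdeg_FF(e^{z'})\geq d-s(V)$.

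Put $V'=V+j\otimes\CC^B$, and let $Y$ be the Zariski closure of $y(\Sigma)\cdot\exp\Gamma$. It is irreducible, it lies in $W\cap\exp(\gamma+V')$, and it meets $W^\circ$. The coordinates of $y$ modulo $\exp V$ are constant multiples of monomials in $\alpha$. They generate a subfield of $F$ of transcendence degree $\dim V'/V$. Therefore
\begin{equation}\label{eq:dim}
\dim Y\geq\dim\Gamma+\dim V'/V+d-s(V)\geq\dim V'-s(V').
\end{equation}

\emph{Step 2: $Y$ is a coset.} Fix a smooth point $y_0$ of $Y$ in $W^\circ$, with logarithmic tangent space $T$. Then $\Gamma\subset T\subset V'\cap T_{y_0}$. For general $\beta$, Lemma~\ref{lem:rigid}(i) gives $T\cap(\CC^m\otimes\beta)=\Theta\otimes\beta$. Comparing dimensions by \eqref{eq:dim}, we get
\[
V'=T+\big(V'\cap(\CC^m\otimes\beta)\big).
\]
Lemma~\ref{lem:rigid}(ii) now gives $V'\subset T_{y_0}$, and then $s(V')=0$ by part (i). Since $j\otimes\beta\in V'$, we conclude that $j\in\Theta$ and $V'=V$. By \eqref{eq:dim}, $Y=\exp(\gamma+V)$.

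\emph{Step 3: torsion.} At an integer point in the closure of $\Sigma$ we have $z\in\gamma+V$ by continuity, so $(t_i^{\alpha_b})=e^z\in Y$. If $Y$ is a torsion coset, there are no exceptions. Otherwise $\gamma\notin V+2\pi\ii\,\QQ^{m\times B}$. There is then a $\QQ$-linear map $\psi\colon\CC\to\QQ$ with $\psi(2\pi\ii)=0$ and $\xi:=\psi(\gamma)\notin V$. Applying $\psi$ to $z-\gamma\in V$ shows that $\xi\in V+\CC^m\otimes\alpha$ at each integer point.

For general $\beta$, however, $\xi\notin V+\CC^m\otimes\beta$. Otherwise Lemma~\ref{lem:rigid}(ii) would give $\xi\in T_{y_0}$, and part (i) would then give $\xi\in V$. So the dimension of $V+\CC^m\otimes\beta+\CC\xi$ is $\dim V+m-p+1$ for general $\beta$, and it is smaller at $\beta=\alpha$. Hence $\alpha$ is a zero of a nonzero minor, a polynomial of degree at most $m$ that depends only on $\Sigma$. This leaves $O(H^{|B|-1})$ possibilities.
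\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
By Laurent's theorem \cite{Lau}, each $W$ contains only finitely many maximal torsion cosets. Let $\eta\exp V$ be one that meets $W^\circ$, say at $y$, with $\eta$ a torsion point. Then $\Gamma\subset V\subset T_y$.

Choose integer equations for $V$ and one base index in each block. For vectors $\theta$ that vanish at the base indices, the condition $\theta\otimes\beta\in V$ reads $\Phi(\beta)\theta=0$. Here $\Phi$ has $m-p$ columns, and its entries are integer linear forms in $\beta$. By Lemma~\ref{lem:rigid}(i), its maximal minors vanish simultaneously only in codimension at least two.

Suppose that $(t_i^{a_b})\in\eta\exp V$. Let $\zeta_i$ be the quotient of $t_i$ by the entry of $t$ at the base index of its block. The monomials in $\zeta$ given by the rows of $\Phi(A)$ are values of characters at $\eta$. By Cramer's rule,
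\begin{equation}\label{eq:order}
\zeta_i^{\,\operatorname{ord}(\eta)\Delta}=1\quad\text{for every maximal minor $\Delta$ of $\Phi(A)$.}
\end{equation}

Call a prime $l$ \emph{bad} for $A$ if it divides all maximal minors of one of these finitely many matrices $\Phi(A)$. This happens for a proportion $c_l=O(l^{-2})$ of the residue classes modulo $l$. Let $P$ be a finite set containing $2$, the primes dividing the orders of the points $\eta$, and all primes with $c_l>1/2$. Let $M$ satisfy Lemma~\ref{lem:cheb} for all $m\leq k$.

Consider the sequences whose gaps are all $1$ modulo $M$ and which have no bad prime outside $P$. Ekedahl's sieve \cite{Eke} says that, for a subscheme of codimension at least two, the integer points that reduce into it modulo some prime $l>l_0$ have upper density tending to $0$ as $l_0\to\infty$. So our sequences have density $M^{-n}\prod_{l\notin P}(1-c_l)>0$. We discard the exceptions of Proposition~\ref{prop:torsion}, which have density zero, and claim that the remaining sequences are $k$-regular.

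Suppose that one of them has a type, and take $t$ as in the proposition. By \eqref{eq:order}, the $\zeta_i$ are $P$-roots of unity. They are distinct within each block, because $j\in\Theta$. Multiplying each block by a suitable root of unity of $2$-power order makes all of them distinct. The matrix $(\zeta_i^{a_b})$ still lies in $W$, so its rank is at most $r$. But $B$ has $2r+1$ elements among $2m-1$ consecutive indices, so $r+1$ of them lie among $m$ consecutive indices. These $r+1$ columns are independent by Lemma~\ref{lem:cheb}, a contradiction.
\end{proof}

\begin{remark}\label{rem:cone}
The same proof gives a positive proportion of $k$-regular sequences in every nonempty open cone of gap vectors.
\end{remark}

\section{Tropical implicitization with non-generic coefficients}\label{sec:impl}

Let $G\subsetneq\TP^M$ be a subtorus of dimension $h$, with tropicalization $\mathfrak g\subset\RR^M$. Let $\Lambda=\mathfrak g^\perp\cap\ZZ^M$ be its lattice of relations. Write $\delta$ for the covolume of $\Lambda$ and $\varrho$ for the length of its shortest nonzero vector.

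Given a linear map $\lambda\colon\CC^M\to\CC^N$ and $g\in\TP^M$, define $\phi_g\colon G\to\CC^N$ by $\phi_g(x)=\lambda(g\star x)$. This is a Laurent polynomial map, and $g$ rescales its coefficients. For generic $g'$, the fan $\cT\phi_{g'}$ is known \cite{OP,ST}: it is the push-forward to $\RR^N$ of the stable intersection of $\mathfrak g\times\RR^N$ with the tropicalized graph of $\lambda$.

\begin{theorem}\label{thm:impl}
Let $g\in\TP^M$ be any point for which no coordinate of $\phi_g$ vanishes identically, and let $g'$ be generic. For every $B$ of size $h$ and generic $w$,
\[
\|\cT_{B,w}\phi_g-\cT_{B,w}\phi_{g'}\|_1\leq c(M,N)\,\delta/\varrho.
\]
\end{theorem}

The proof rests on the observation that intersection points with a coset of $G$ can be counted as lattice points.

\begin{lemma}\label{lem:count}
Let $Y\subset\CC^M$ be an affine subspace of codimension $h$, and let $\Omega\subset\CC^M$ belong to a fixed semialgebraic family. Let $\nu(g)$ be the number of transversal points of $Y\cap gG$ in $\Omega$. If $|g_i|=|g_i'|$ for all $i$, then $\nu(g)-\nu(g')=O(\delta/\varrho)$. The constant depends only on $M$ and the family.
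\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\mathfrak g^\perp$. Then $\Pi(\ZZ^M)$ is the dual lattice $\Lambda^*$. It has covolume $1/\delta$, and by Mahler's transference theorem its successive minima $\tau_1,\dots,\tau_{M-h}$ are all $O(1/\varrho)$.

Write $x\in\TP^M$ as $\exp(\xi+2\pi\ii\eta)$ with $\xi\in\RR^M$ and $\eta\in[0,1)^M$, and define $\xi_g,\eta_g$ in the same way. Then $x\in gG$ exactly when $\Pi\xi=\Pi\xi_g$ and $\Pi\eta\in\Pi\eta_g+\Lambda^*$.

Let $Y_0$ be the set of $x\in Y\cap\Omega\cap\TP^M$ with $\Pi\xi=\Pi\xi_g$ at which $Y$ is transversal to $xG$. It is the same set for $g$ and $g'$. Treating an orthonormal basis of $\mathfrak g^\perp$ as a real parameter, we see that $Y_0$ and the map $x\mapsto\Pi\eta$ belong to one definable family. Each fiber of this map consists of isolated points of the intersection of $Y$ with one coset. So the fibers are finite, and by o-minimality their sizes are uniformly bounded.

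Let $Y_i\subset\mathfrak g^\perp$ be the set of points with at least $i$ preimages. These sets lie in a fixed ball, and
\[
\nu(g)=\sum_{i\geq1}\#\big(Y_i\cap(\Pi\eta_g+\Lambda^*)\big).
\]
By Barroero and Widmer \cite[Theorem~1.3]{BW}, for a uniformly bounded definable family the number of lattice points equals the volume divided by the covolume, with error $O(\sum_{0\leq l<M-h}(\tau_1\cdots\tau_l)^{-1})$. By Minkowski's second theorem and $\varrho\geq1$, this error is $O(\delta/\varrho)$. Thus $\nu(g)=\delta\sum_i\operatorname{vol}Y_i+O(\delta/\varrho)$, and the main term is the same for $g'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:impl}}]
The points with the same absolute values as $g$ are Zariski dense, so we can choose the generic $g'$ among them. If the forms $\lambda_b$ for $b\in B$ are dependent, both slices vanish. Otherwise put $Y=\{\lambda_b=c_b\varepsilon^{w_b}\text{ for }b\in B\}$, with $c$ generic for both maps. The Puiseux solutions in (T1) are algebraic, so they converge. For small real $\varepsilon>0$, their values are the points of $Y\cap gG$ and $Y\cap g'G$, and these are transversal.

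Fix $v\in\RR^N$ and let $\Omega=\{\varepsilon^{v_a+\eta}<|\lambda_a|<\varepsilon^{v_a-\eta}\text{ for all }a\}$. Choose first $\eta>0$ and then $\varepsilon$ small enough. Then $\nu(g)$ and $\nu(g')$ are the multiplicities of $v$ in the two slices. By Lemma~\ref{lem:count} they differ by $O(\delta/\varrho)$. Taking $\Omega=\CC^M$ gives the same bound for the total masses.

The fan $\cT\phi_{g'}$ is covered by a number of $h$-dimensional cones that is bounded in terms of $M$ and $N$. So its slice is supported on boundedly many points. These points contribute $O(\delta/\varrho)$ to the norm. By the bound on total masses, so do all the other points together.
\end{proof}

\section{Chow polytopes, toric varieties and noncrossing matchings}\label{sec:toric}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:toric}}]
Let $T\subset\TP^N$ be the dense torus of the cone over $X$. We apply Theorem~\ref{thm:impl} with $G=T^k$, $\lambda(x_1,\dots,x_k)=\sum x_i$ and $g=1$. Then $\cT\phi_1=k!\,\mu\cdot\cT\sigma_k(X)$ and $\cT\phi_{g'}=k!\,\cG_k$.

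The ideal of $X$ is generated by binomials, so $\varrho$ and $\rho$ agree up to bounded factors. The covolume of $L^\perp\cap\ZZ^N$ is the Euclidean norm of the vector of maximal minors of our matrix. Each minor is, up to sign, the normalized volume of a simplex in the polytope of $X$, so it is at most $\deg X$ in absolute value. Hence $\delta=O((\deg X)^k)$, which proves (i).

By (T2), the degrees differ by $O(E)$, and so do the Chow vertices selected by any generic $w$. Moreover $\mu\deg\sigma_k(X)\leq\deg\cG_k$, because simple solutions for $g=1$ persist for nearby $g$. After enlarging the constant, this proves (ii).

For (iii), index the first $ke+1$ coordinates by $0,\dots,ke$. Given $x_1,\dots,x_k\in\CC^N$, restrict the $ke$ vectors $x_i\star u$, for $u$ in a basis of $L$, to these coordinates. Their signed maximal minors form a linear form $\chi(x)$ that vanishes on every $x_i\star L$. Consider the quadratic forms $u\mapsto\sum_a\chi_a(x)x_{ia}u_a^2$ on $L$, for $1\leq i\leq k$.

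As a test point, let $x_i$ be the linear relation among the columns $(i-1)e,\dots,ie$. Its $e+1$ entries are nonzero, and $x_i\star L$ consists of the vectors with this support and sum zero. So $\chi(x)$ is a nonzero multiple of $(1,\dots,1)$. Each quadratic form is then the restriction of a nondegenerate form in $e+1$ variables to a hyperplane, and has rank at least $e-1$.

Thus a product of minors of size $e-1$, one from each form, is a nonzero polynomial in $x$ of degree bounded in terms of $k$ and $N$. If $\rho$ exceeds this degree, the polynomial does not vanish identically on $T^k$. At a general point of $T^k$, the hyperplane $\chi(x)$ is tangent to $X$ at each $x_i$, and the quadratic forms are the Hessians of the section. So the section has an ordinary double point at each $x_i$. By Chiantini and Ciliberto \cite{CC1,CC2}, if a hyperplane tangent at $k$ general points has isolated contact at these points, then $\mu=1$.
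\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iii)}]
For $X=C_A$ we have $\deg X=a_n$ and $\mu\deg\sigma_k(X)=D_k(A)$. By Theorem~\ref{thm:toric}(ii), it remains to show that $\deg\cG_k=L_k(A)$.

The number $k!\deg\cG_k$ counts the solutions of $y_i=\sum_{l=1}^kg_{li}c_lt_l^{a_i}$ for $0\leq i\leq n$, together with $2k$ affine equations in $y$, all with generic coefficients. By Bernstein's theorem it is a mixed volume of simplices whose vertices depend affinely on $A$. Scaling $A$ dilates $k$ coordinate directions. So $\deg\cG_k$ extends to a continuous function of real sequences $A$, homogeneous of degree $k$.

The sequences with bounded $\rho$ lie on finitely many hyperplanes. By Remark~\ref{rem:cone}, every direction is therefore a limit of directions of $k$-regular sequences with $\rho\to\infty$. Along these, Theorems~\ref{thm:exact} and~\ref{thm:toric}(ii) give
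\[
\deg\cG_k=P_k(A)+o(a_n^k)=L_k(A)+o(a_n^k).
\]
By continuity and homogeneity, the two functions coincide.
\end{proof}

\begin{remark}
The main term in Theorem~\ref{thm:toric} dominates for almost all toric varieties. Choose $k$ disjoint sets of $e$ columns, and specialize the $i$-th block of $g$ to zero outside the $i$-th set. The resulting binomial system shows that $k!\deg\cG_k$ is at least the absolute value of the product of the $k$ minors. Now fix $k,e$ and $N>ke$, and draw the $N$ exponents uniformly from $\{1,\dots,H\}^{e-1}$, normalizing volumes by the lattice they generate. With probability close to one, $\rho$ is large and all minors are comparable to $\deg X$. Hence $\deg\sigma_k(X)/\deg\cG_k\to1$ in probability as $H\to\infty$.
\end{remark}

Two problems remain open here. We have no exact formula for irregular sequences, and for $k\geq3$ we determine the tropical multiplicities only up to the error $E$. The proof of Theorem~\ref{thm:exact} suggests that complete answers must involve the exceptional zero sets of linear recurrences, such as Berstel's.

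\end{document}
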